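# The information metric on instanton moduli spaces: Fefferman–Graham asymptotics and generic nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groisser and Murray proved that the information metric on the charge-one instanton moduli space of a definite four-manifold is asymptotically hyperbolic, hence nondegenerate and complete, in the collar. We strengthen this in two ways. First, the metric agrees with the formal Poincaré–Einstein metric of Fefferman and Graham up to a relative error $O(\lambda^4)$, including the logarithmic Bach term. Second, for a generic metric on any closed oriented four-manifold, and for every charge, the information metric is nondegenerate at every locally irreducible instanton. It is complete when there are no locally reducible instantons.

## 1. Introduction

Let $(M,g)$ be a closed, connected, oriented Riemannian four-manifold. An *instanton* is a self-dual connection $A$ on an $SU(2)$- or $SO(3)$-bundle over $M$. We write $E$ for the adjoint bundle and $\mathcal M$ for the moduli space. The energy density $e(A)=(F_A\wedge F_A)$ is normalised to have mass $8\pi^2$ in charge one.

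A tangent vector to $\mathcal M$ is represented by $\eta\in\Omega^1(E)$ with $d_A^-\eta=0$. It changes the density by $\dot e=2(F_A\wedge d_A\eta)$. The *information metric*, proposed by Hitchin [H], is
$$\mathbf g(\eta,\eta)=\int_M(\dot e/e)^2\,e=4\int_M\big(d_A\eta,F_A/|F_A|\big)^2\,\mathrm{vol}.\tag{1}$$

### Previous results

Hitchin observed that $\mathbf g$ is hyperbolic for charge one on the round $S^4$. The general result is the following.

**Theorem** (Groisser–Murray [GM, Theorem 3.1]). *Let $M$ be simply connected with $b^-=0$, and let $g$ be a metric for which the charge-one $SU(2)$ moduli space $\mathcal M_1$ is regular. In scale–centre coordinates on the collar of $\mathcal M_1$,*
$$\mathbf g=\tfrac{128\pi^2}{5}\,\lambda^{-2}\big(d\lambda^2+g+o(1)\big).$$
*In particular $\mathbf g$ is nondegenerate and complete in the collar.*

Groisser and Murray also computed $\mathbf g$ for $\mathbb{CP}^2$ and showed that it vanishes at reducible connections. They left nondegeneracy away from the collar open, and suggested that it holds for generic $g$ [GM, §2].

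Blau, Narain and Thompson [BNT] showed that $\mathbf g$ stays Einstein to first order when the round metric on $S^4$ is perturbed. They argued that conformal invariance would force the $\lambda^2$ coefficient of an expansion to be that of Fefferman and Graham, and noted that it does not fix the higher coefficients. They did not derive an expansion. I know of no later improvement of the asymptotics or of the nondegeneracy statement.

### New results

Let $W$ be the Weyl tensor of $g$ and $P=\frac12(\mathrm{Ric}-\frac16\mathrm{scal}\,g)$ its Schouten tensor. Let $B_{ij}=P_{ij,k}{}^k-P_{ik,j}{}^k-P^{kl}W_{kijl}$ be the Bach tensor, with the conventions of [GH].

**Theorem A.** *Under the hypotheses of the Groisser–Murray theorem, there is a diffeomorphism from $(0,\lambda_0)\times M$ onto the complement of a compact subset of $\mathcal M_1$ under which*
$$\mathbf g=\frac{128\pi^2}{5}\cdot\frac{d\lambda^2+g-\lambda^2P+\frac14\lambda^4\log\lambda\;B+O(\lambda^4)}{\lambda^2}.$$
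*The error is measured in the uniform norm of $d\lambda^2+g$.*

The displayed terms are exactly those of the formal Poincaré–Einstein metric with conformal infinity $[g]$; see [FG] and [GH, §2]. The error occurs at the first order at which the Einstein equation does not determine that formal metric.

Call $A$ *locally irreducible* if $E$ has no nonzero parallel section over any nonempty open set. For simply connected $M$ this is the same as irreducible (§3.1). Let $\mathcal M^*\subset\mathcal M$ be the set of such instantons. We regard $F_A$ as a bundle map $E\to\Lambda^+$.

**Theorem B.** *Let $M$ be any closed, connected, oriented four-manifold. For a residual set of smooth metrics, the following hold for every $SU(2)$- or $SO(3)$-bundle, every locally irreducible instanton $A$ on it, and every nonempty open set $U\subset M$.*

1. *$F_A$ has rank three somewhere in $U$.*
2. *If $d_A^-\eta=0$ and $(F_A\wedge d_A\eta)=0$ on $U$, then $\eta\in\operatorname{im}d_A$.*
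3. *If $A'$ is an instanton with $e(A')=e(A)$ on $U$, then $A$ and $A'$ induce isomorphic $SO(3)$-connections on $M$.*

**Corollary C.** *For generic $g$ and every bundle, $\mathbf g$ is a continuous, positive definite metric on all of $\mathcal M^*$. Every Cauchy sequence in $\mathcal M^*$ either converges or has a subsequence converging in $\mathcal M$ to a locally reducible instanton.*

*In particular, suppose that $M$ is simply connected, the charge is positive, and either $b^->0$ or $b_2=0$. Then $(\mathcal M,\mathbf g)$ is a complete Riemannian manifold for generic $g$.*

This confirms the suggestion of Groisser and Murray. I make no claim of global nondegeneracy for a prescribed metric, or about derivatives of the error in Theorem A.

## 2. Proof of Theorem A

We choose coordinates by a centre-of-mass condition and show that $\dot e/e$ lies within $O(\lambda^2)$ of an explicit five-dimensional space of functions. The Cramér–Rao inequality is then an equality up to $O(\lambda^4)$. This reduces the theorem to computing second moments of $e(A)$.

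We use two known facts, both also used in [GM, §3].

**(C1)** [D; FU] Scale and centre give a diffeomorphism $y_0=(\lambda,p)$ from the complement of a compact subset of $\mathcal M_1$ to $(0,\delta)\times M$. As $\lambda\to0$, the connection dilated by $\lambda^{-1}$ about $p$ converges modulo gauge, in $C^\infty_{\rm loc}(\mathbb R^4)$, to the standard instanton $I$.

**(C2)** [GP, §5] In the collar, $|F_A|\le C\lambda^2/(\lambda^2+r^2)^2$ on all of $M$, where $r$ is the distance to $p$.

All constants below are uniform in $p$ and in small $\lambda$.

### 2.1 Charts

For $x\in T_pM$ with $|x|\le 3r_0$, where $r_0$ is small and fixed, put
$$\phi_p(x)=\exp_p(x+\kappa(x)),\qquad \kappa(x)=\tfrac16|x|^2Px-\tfrac13P(x,x)x.$$
In normal coordinates $g(v,v)=|v|^2-\frac13\langle R(v,x)x,v\rangle+O(|x|^3)$, where
$$R(v,x)x=W(v,x)x+P(x,x)v+|x|^2Pv-P(v,x)x-\langle v,x\rangle Px.$$
Adding $2\langle D\kappa(v),v\rangle$ gives
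$$\phi_p^*g(v,v)=(1-P(x,x))|v|^2-\tfrac13\langle W(v,x)x,v\rangle+O(|x|^3).$$
Hence $\phi_p^*g$ is conformal to $\langle \exp(h)\,\cdot,\cdot\rangle$, where $h$ is symmetric and trace-free and
$$h=h_2+h_3+h_4+O(|x|^5),\qquad h_2(x)v=-\tfrac13W(v,x)x.\tag{2}$$
Here $h_j$ is a homogeneous polynomial of degree $j$.

Let $p$ move with velocity $v$, keeping a point of $M$ fixed. The normal coordinate $\xi$ of that point has covariant derivative $-v+\frac13R(v,\xi)\xi+O(|\xi|^3)$. So its coordinate $x$ has covariant derivative $-V_v(x)$, where $V_v=v-\frac13R(v,x)x-D\kappa(v)+O(|x|^3)$. Expanding,
$$V_v(x)=v+K_{Pv/2}(x)+h_2(x)v+V^3_v(x)+O(|v||x|^4).\tag{3}$$
Here $K_b(x)=2\langle b,x\rangle x-|x|^2b$, and $V_v^3$ is cubic in $x$.

Let $S^{a,b}$ be the irreducible representation of $\mathrm{Spin}(4)$ of dimension $(a+1)(b+1)$. Weyl tensors form $\mathcal W=S^{4,0}\oplus S^{0,4}$, and trace-free symmetric tensors form $S^{2,2}$. The Clebsch–Gordan rule gives:

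**(R)** Every $SO(4)$-equivariant linear map $\mathcal W\to\operatorname{End}(\mathbb R\oplus\mathbb R^4)$ or $\mathcal W\otimes\mathcal W\to S^{2,2}$ is zero.

### 2.2 The standard instanton

Identify $\mathbb R^4\cup\{\infty\}$ with the unit sphere in $\mathbb R\oplus\mathbb R^4$ by
$$\sigma(z)=\frac{(|z|^2-1,\;2z)}{1+|z|^2}.$$
Put $\rho=(1+|z|^2)^{-1/2}$, which is comparable to the distance to $\infty$. Norms and integrals on $S^4$ use the round metric.

The connection $I$ is $\mathrm{Spin}(5)$-invariant. Its curvature $F_I:E\to\Lambda^+$ is a parallel isometry, so $e(I)=3\,\mathrm{vol}$.

An endomorphism $h$ acts on 2-forms by $h\cdot\omega=\omega(h\,\cdot,\cdot)+\omega(\cdot,h\,\cdot)$. If $h,h'$ are symmetric and trace-free, then $h\cdot$ exchanges $\Lambda^\pm$, and
$$(h\cdot F_I,h'\cdot F_I)=\operatorname{tr}(hh').\tag{4}$$
By Schur's lemma it suffices to check this on $\mathrm{diag}(1,1,-1,-1)$.

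For $w=(w_0,\bar w)\in\mathbb R\oplus\mathbb R^4$, the gradient of $w\cdot\sigma$ is $w_0z+\frac12(\bar w-K_{\bar w})$. The fields $b+K_b$ are Killing. Therefore
$$w_0z+\bar w+K_b=\nabla\big((w_0,\bar w-b)\cdot\sigma\big)+\text{a Killing field}.\tag{5}$$

Let $k_w=-\iota_ZF_I$, where $Z=w_0z+\bar w$. Since $Z$ is conformal, $d_Ik_w$ is self-dual. By (5), $\operatorname{div}Z=-4\,w\cdot\sigma$. In the inverted coordinate $z'$ we have $Z=-w_0z'+O(|z'|^2)$. Thus
$$2(F_I\wedge d_Ik_w)=4(w\cdot\sigma)\,e(I),\qquad |k_w|+|d_Ik_w-2w_0F_I|\le C\rho|w|.\tag{6}$$

The elliptic operator $\mathcal D=(d_I^*,d_I^-)$ is onto, with five-dimensional kernel [AHS]. Put $\ell(a)=2\int\sigma\,(F_I\wedge d_Ia)\in\mathbb R^5$. This functional kills $\operatorname{im}d_I$, and $\ell(k_w)=\frac{32\pi^2}5w$. Hence
$$(\mathcal D,\ell):W^{1,q}\to L^q\oplus\mathbb R^5\quad\text{is an isomorphism for }1<q<\infty.\tag{7}$$

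**Lemma 1.** *Let $\Delta=\operatorname{tr}\nabla^2$, and let $\nabla_0^2$ be the trace-free Hessian. For every smooth function $f$ and every $a\in\Omega^1(E)$ on $S^4$,*
$$\int(\Delta f+4f)(F_I,d_Ia)=2\int(\nabla_0^2f\cdot F_I,d_Ia).$$

*Proof.* Put $\alpha=\iota_{\nabla f}F_I$. Then $d_I\alpha=\frac12(\Delta f)F_I+\nabla_0^2f\cdot F_I$, and the two terms are respectively self-dual and anti-self-dual.

The representation $\mathbb R^4$ occurs once in $\Lambda^3\otimes\Lambda^+$. So $d_Id_I\alpha=[F_I\wedge\alpha]$ is a constant multiple of $df\wedge F_I$. Applying Stokes' theorem twice gives
$$\int\tfrac12\Delta f\,(F_I,d_Ia)-\int(\nabla_0^2f\cdot F_I,d_Ia)=\int(d_I\alpha\wedge d_Ia)=c\int f\,(F_I,d_Ia)$$
with $c$ universal. Take $f=w\cdot\sigma$ and $a=k_w$. Then $\nabla_0^2f=0$ and $\Delta f=-4f$, and the last integral is nonzero by (6). So $c=-2$. ∎

### 2.3 Balanced coordinates

Let $\chi(|x|)$ be a cutoff equal to $1$ near $\{|x|\le r_0\}$ and supported in $\{|x|<2r_0\}$. For $y=(\lambda,p)$, define $\sigma_y:M\to\mathbb R\oplus T_pM$ by
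$$\sigma_y=\chi\,\sigma(x/\lambda)+(1-\chi)(1,0).$$
Put $\mu=e(A)/8\pi^2$. Call $y$ *balanced* for $A$ if $\int\sigma_y\,d\mu=0$.

Write $y_0(A)=(\lambda',p')$ and $y=(t\lambda',\exp_{p'}\lambda'\zeta)$. Identify $T_pM$ with $T_{p'}M$ by radial parallel transport. By (C1) and (C2), as $\lambda'\to0$ the function $(t,\zeta)\mapsto\int\sigma_y\,d\mu$ converges in $C^1$ near $(1,0)$ to
$$\frac1{8\pi^2}\int\sigma\big((z-\zeta)/t\big)\,e(I).$$
This limit vanishes at $(1,0)$, with derivative $-\frac45\mathrm{Id}$ by (5).

So there is a unique balanced point $y(A)$ near $y_0(A)$, and it depends smoothly on $[A]$. Its distance from $y_0(A)$ in the metric $\lambda^{-2}(d\lambda^2+g)$ tends to zero. From now on $(\lambda,p)=y(A)$. The convergence in (C1) and the bound (C2) remain valid.

### 2.4 Transplanting to the sphere

There is a trivialisation over $\{|x|\ge r_0\}$, meaning the complement in $M$ of the coordinate ball, in which $|A|\le C\lambda^2$. To construct it, cover this set by finitely many small balls. Transport a unit vector of the $\mathbb C^2$-bundle along fixed paths to their centres, and then radially.

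By (C2), the resulting local sections have covariant derivative $O(\lambda^2)$. They differ by $O(\lambda^2)$ on overlaps, because the relevant loops bound discs of bounded area in the simply connected set $\{|x|\ge r_0/2\}$. Patch them with a partition of unity and normalise.

Extend this trivialisation inwards by radial parallel transport. Integrating (C2) along rays gives
$$|A|\le C\lambda^2|x|^{-3}\qquad(0<|x|\le r_0).\tag{8}$$

Replace $A$ by $\chi A$ where $|x|\ge r_0$, and set $z=x/\lambda$. This gives a smooth connection $\tilde A$ on $S^4$, with curvature $\tilde F$. It agrees with $A$ on
$$\Omega=\{|z|\le r_0/\lambda\}.$$
On $\Omega$ we have $\rho\ge c\lambda$. On the cap $S^4\setminus\Omega$ we have $\rho\le C\lambda$. By (C2), $\tilde F$ is uniformly bounded in the round metric, and $\mu(M\setminus\Omega)=O(\lambda^4)$. In particular $\tilde A$ has charge one.

On $\Omega$, the $g$-self-dual forms are $\exp(\frac12h\cdot)\Lambda^+$, where $h=h(\lambda z)$. Thus, in the round decomposition,
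$$\tilde F^-=m\tilde F^+\ \text{ on }\Omega,\qquad m=\tanh(\tfrac12h\cdot)=\tfrac12h\cdot{}+O(|x|^6).\tag{9}$$
It follows that $|\tilde F^-|\le C\min(1,\lambda^2\rho^{-2})$ on $S^4$.

Since $\tilde F$ is bounded, (C1) and Uhlenbeck's weak compactness theorem show that $\tilde A\to I$ modulo gauge, weakly in $W^{1,q}$ for $q>4$. The relative Coulomb gauge theorem (see [We] for both results) then gives a gauge in which
$$\tilde A=I+a,\qquad d_I^*a=0,\qquad\|a\|_\infty=o(1).$$
Put $G=\tilde F-F_I=d_Ia+\frac12[a\wedge a]$.

**Lemma 2.**

(a) *$\|a\|_3+\|G\|_{3/2}=O(\lambda^2)$ and $\|a\|_{12}+\|G\|_3=O(\lambda^{4/3})$.*

(b) *$G=\lambda^2G_W+G'$, where $\|G'\|_{3/2}=O(\lambda^{8/3})$ and $|G_W|\le C\rho^{-2}$. The form $G_W$ depends only on $W(p)$, linearly and equivariantly.*

(c) *$\int\rho|G|^2=O(\lambda^4)$.*

*Proof.* (a) Balancing gives $\int\sigma\,(\tilde F\wedge\tilde F)=O(\lambda^4)$. We also have
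$$(\tilde F\wedge\tilde F)=e(I)+2(F_I\wedge d_Ia)+d\big(a\wedge(d_Ia+\tfrac13[a\wedge a])\big).$$
Hence
$$|\ell(a)|\le C\lambda^4+C\int|a|\big(|\nabla a|+|a|^2\big).\tag{10}$$
Moreover $d_I^-a=\tilde F^--\frac12[a\wedge a]^-$. Apply (7), and use $\|a\|_\infty=o(1)$ to absorb the nonlinear terms. This gives
$$\|a\|_{W^{1,q}}\le C_q\big(\|\tilde F^-\|_q+\lambda^4\big).$$
The right side is $O(\lambda^2)$ for $q=12/7$, and $O(\lambda^{4/3})$ for $q=3$. Sobolev embedding proves (a). By (10) and Hölder's inequality, we also obtain $\ell(a)=O(\lambda^4)$.

(b) Using (7) with $q=3/2$, solve
$$\mathcal Da_W=(0,\tfrac12h_2(z)\cdot F_I),\qquad\ell(a_W)=0,$$
and put $G_W=d_Ia_W$. The $j$th derivatives of the source are $O(\rho^{-2-j})$. The Green kernel of $\mathcal D$ is $O(\mathrm{dist}^{-3})$, so $|a_W|\le C\rho^{-1}$. Interior estimates on balls of radius comparable to $\rho$ give $|G_W|\le C\rho^{-2}$.

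On $\Omega$, (9) gives
$$|\tilde F^--\tfrac12\lambda^2h_2(z)\cdot F_I|\le C\lambda^3\rho^{-3}+C\lambda^2\rho^{-2}|G|.$$
On the cap, the left side is at most $C\lambda^2\rho^{-2}$. Direct integration shows
$$\|\lambda^2\rho^{-2}\|_{L^3(\Omega)}=O(\lambda^{4/3}),\qquad \|\lambda^3\rho^{-3}\|_{L^{3/2}(\Omega)}+\|\lambda^2\rho^{-2}\|_{L^{3/2}(S^4\setminus\Omega)}=O(\lambda^{8/3}).\tag{11}$$
With (a), this yields $\|\mathcal D(a-\lambda^2a_W)\|_{3/2}=O(\lambda^{8/3})$. Now (7) proves (b).

(c) The cap contributes $O(\lambda^5)$. On $\Omega$, write $|G|^2=\lambda^4|G_W|^2+(G',G+\lambda^2G_W)$. The first term contributes $O(\lambda^4)$ because $\rho^{-3}$ is integrable. The second contributes $O(\lambda^{8/3}\lambda^{4/3})$. ∎

### 2.5 Second moments

Call an endomorphism of $\mathbb R\oplus T_pM$ *off-diagonal* if it maps each summand into the other.

**Lemma 3.** *There is a smooth off-diagonal tensor $D_3$ on $M$ such that*
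$$\Gamma:=\int\sigma_y\sigma_y^T\,d\mu=\tfrac15\mathrm{Id}+D,\qquad D=\lambda^3D_3-\tfrac1{30}\lambda^4\log\lambda\;B+O(\lambda^4).$$

*Proof.* **Step 1: reduction to a linear integral.** Let $J=\frac12(1+|z|^2)\,d\sigma:\mathbb R^4\to\mathbb R^5$. This map is an isometry onto $T_\sigma S^4$. Explicitly,
$$Jv=\big(2\rho^2\langle z,v\rangle,\;v-2\rho^2\langle z,v\rangle z\big)=(0,\Pi v)+O(\rho|v|),\qquad \Pi=1-2zz^T/|z|^2.$$
We claim that
$$D=-\frac1{12\pi^2}\int_\Omega JhJ^T+O(\lambda^4).\tag{12}$$

Both sides have trace $O(\lambda^4)$. So it suffices to pair them with a trace-free symmetric $5\times5$ matrix $S$. Put $Q=\sigma^TS\sigma$ and $Q_\infty=Q(\infty)$. Then $\Delta Q=-10Q$, and $\nabla_0^2Q$ is the trace-free part of $2J^TSJ$.

The forms $(\tilde F\wedge\tilde F)$ and $e(I)$ have equal mass, and $\int Q\,e(I)=0$. Hence
$$\int Q\,(\tilde F\wedge\tilde F)=\int(Q-Q_\infty)\big(2(F_I\wedge G)+(G\wedge G)\big).$$
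The quadratic term is $O(\lambda^4)$ by Lemma 2(c). For the linear term, apply Lemma 1 with $f=-Q/6-Q_\infty/4$. Since $\|G-d_Ia\|_1=O(\lambda^4)$, we get
$$8\pi^2\operatorname{tr}(SD)=-\tfrac23\int_\Omega\big(\nabla_0^2Q\cdot F_I,\;mF_I+mG^+\big)+O(\lambda^4).$$
We have $\int_\Omega|\lambda z|^5=O(\lambda^4)$. So by (4) and (9), the term $mF_I$ gives the right side of (12).

By Lemma 2 and (11), we may replace $mG^+$ by $\frac12\lambda^4h_2(z)\cdot G_W^+$, with an $L^1(\Omega)$ error $O(\lambda^4)$. Let $S_0$ be the trace-free part of the $4\times4$ block of $S$. Replacing $\nabla^2_0Q$ by $2\Pi S_0\Pi$ costs at most $C\lambda^4\int\rho^{-3}=O(\lambda^4)$. What remains is $SO(4)$-invariant, linear in $S_0$ and quadratic in $W$. It vanishes by (R). This proves (12).

**Step 2: Taylor expansion.** Insert (2) into (12).

- The remainder $O(|x|^5)$ contributes $O(\lambda^4)$.
- The term $h_2$ contributes zero, by (R).
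- The term $h_3$ contributes $\lambda^3D_3+O(\lambda^4)$, where $D_3=-\frac1{12\pi^2}\int_{S^4}Jh_3(z)J^T$. The symmetry $z\mapsto-z$ shows that $D_3$ is off-diagonal.
- Since $\mathrm{vol}=16\rho^8d^4z$, the term $h_4$ contributes $\frac83\lambda^4\log\lambda\,\langle\Pi h_4\Pi\rangle+O(\lambda^4)$. Here $\langle\cdot\rangle$ is the average over the unit sphere $S^3$.

It remains to prove that $\langle\Pi h_4\Pi\rangle=-B/80$.

**Step 3: the Bach tensor.** In this step write $h$ for $h_4$, use Euclidean derivatives, and put $v_j=\partial_kh_{jk}$ and $t=\partial_jv_j$.

The tensor $B(p)$ can be computed from the conformally related metric in (2), since the conformal factor is $1$ at the origin. It is the linearised Bach tensor of $h_4$ plus a term quadratic in $h_2$. The quadratic term vanishes by (R).

The linearised Ricci tensor is $\frac12(-\Delta h_{ij}+\partial_iv_j+\partial_jv_i)$, and the linearised Bach tensor is $\Delta P_{ij}-\partial_i\partial_j\operatorname{tr}P$. Thus
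$$B_{ij}=-\tfrac14\Delta^2h_{ij}+\tfrac14\Delta(\partial_iv_j+\partial_jv_i)-\tfrac1{12}\delta_{ij}\Delta t-\tfrac16\partial_i\partial_jt.$$

For a homogeneous polynomial $f$ of degree $d$, the divergence theorem gives $\langle z_if\rangle=\langle\partial_if\rangle/(d+3)$. Repeated use of this yields
$$H_{ij}:=\langle h_{ij}\rangle=\tfrac1{192}\Delta^2h_{ij},\qquad N_{ij}:=\langle z_iv_j+z_jv_i\rangle=\tfrac1{48}\Delta(\partial_iv_j+\partial_jv_i),$$
$$\Sigma_{ij}:=\langle z_iz_jt\rangle=\tfrac1{48}(\delta_{ij}\Delta t+2\partial_i\partial_jt),$$
and
$$\langle z_iz_kh_{kj}+z_jz_kh_{ki}\rangle=\tfrac18(2H+N)_{ij},\qquad\langle z_iz_jz_kz_lh_{kl}\rangle=\tfrac1{80}(2H+2N+\Sigma)_{ij}.$$
Therefore
$$\langle\Pi h\Pi\rangle=H-\tfrac14(2H+N)+\tfrac1{20}(2H+2N+\Sigma)=\tfrac1{20}(12H-3N+\Sigma)=-\tfrac1{80}B.\qquad∎$$

### 2.6 Tangent vectors

The $L^4$ norm of 1-forms and the $L^2$ norm of 2-forms are conformally invariant. On $\Omega$ they may therefore be computed, up to constants, on either $M$ or $S^4$. The next lemma is the patching argument of [DK, §7.2].

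**Lemma 4.** *For small $\lambda$, the operator $d_A^-$ on $M$ has a right inverse $\mathcal R:L^2\to W^{1,2}$ with $\|d_A\mathcal Rf\|_2\le C\|f\|_2$.*

*Proof.* Split $f=f_0+f_1$, where $f_0$ is the restriction of $f$ to $\{|x|\le\lambda^{1/2}\}$. On $S^4$, solve $d_I^-\xi_0=f_0^-$ using the round decomposition. On $M$, solve $d^-\xi_1=f_1$ in the trivialisation of §2.4; this is possible because $b^-=0$. Fixed right inverses give
$$\|\xi_0\|_4+\|d_I\xi_0\|_2+\|\xi_1\|_4+\|d\xi_1\|_2\le C\|f\|_2.$$

Let $\gamma_0$ fall from $1$ to $0$ on $\lambda^{1/2}\le|x|\le\lambda^{1/4}$. Let $\gamma_1$ rise from $0$ to $1$ on $\lambda^{3/4}\le|x|\le\lambda^{1/2}$. Take both affine in $\log|x|$ there and locally constant elsewhere, so that $\|d\gamma_i\|_4=o(1)$.

On $\operatorname{supp}\gamma_0$, both $\|a\|_4$ and $\|h\|_\infty$ are $o(1)$. On $\operatorname{supp}\gamma_1$, (8) gives $\|A\|_4=O(\lambda^{1/2})$. Hence $\xi=\gamma_0\xi_0+\gamma_1\xi_1$ satisfies
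$$\|d_A\xi\|_2\le C\|f\|_2,\qquad \|d_A^-\xi-f\|_2=o(1)\|f\|_2.$$
A Neumann series completes the proof. ∎

**Lemma 5.** *There is an isomorphism $w\mapsto[\eta_w]$ from $\mathbb R\oplus T_pM$ to $T_{[A]}\mathcal M_1$ such that $s_w=\dot e/e$ satisfies*
$$\|s_w-4\,w\cdot\sigma_y\|_{L^2(\mu)}\le C\lambda^2|w|.$$

*Proof.* Take $|w|=1$. Put $\Xi=d_Ik_w-2w_0F_I$ and $\eta'=\chi(2|x|)\,(k_w+2w_0a)$. On $\Omega$,
$$d_A(k_w+2w_0a)=2w_0F_A+\Xi+[a\wedge k_w]+w_0[a\wedge a].$$
The last two terms are $O(\lambda^2)$ in $L^2$ by Lemma 2(a).

In the round metric, the derivative of the cutoff is $O(\lambda^{-1})$. It is supported on a set of volume $O(\lambda^4)$ where $\rho=O(\lambda)$. On that set $k_w$ and $a$ have $L^2$ norm $O(\lambda^3)$, by (6) and the $L^{12}$ bound for $a$. Where the cutoff differs from $1$, both $F_A$ and $\Xi$ have $L^2$ norm $O(\lambda^2)$. So on $M$,
$$d_A\eta'=2w_0F_A+1_\Omega\,\Xi+O_{L^2}(\lambda^2).\tag{13}$$

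The $g$-anti-self-dual part of $\Xi$ is $O(|h|\rho)=O(\lambda^2\rho^{-1})$. Hence $\|d_A^-\eta'\|_2=O(\lambda^2)$. By Lemma 4, $\eta_w=\eta'-\mathcal Rd_A^-\eta'$ is a tangent vector that also satisfies (13).

The error in (13) changes $s_w$ by $O(\lambda^2)$ in $L^2(\mu)$. Outside $\Omega$, the remaining difference $4w_0-4w\cdot\sigma_y$ is bounded, and $\mu(M\setminus\Omega)=O(\lambda^4)$.

On $\Omega$, (6) gives $4w_0+2(F_I\wedge\Xi)/e(I)=4w\cdot\sigma$. In round norms,
$$|F_A|\left|\frac{(F_A\wedge\Xi)}{e(A)}-\frac{(F_I\wedge\Xi)}{e(I)}\right|\le C|\Xi||G|.$$
Where $|G|$ is small, this is the mean value theorem. Elsewhere it holds because the left side is at most $C|\Xi|$, since $F_A$ is bounded and $e(A)$ is comparable to $|F_A|^2\mathrm{vol}$. By Lemma 2(c), $\|\rho G\|_2=O(\lambda^2)$. This proves the estimate.

The estimate and Lemma 3 show that the linear map $w\mapsto[\eta_w]$ is injective. Both spaces have dimension five. ∎

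### 2.7 Conclusion

Write $dy(\eta_w)=\lambda u$ with $u=(u_0,\bar u)$, and put $b=\int\sigma_ys_w\,d\mu$. Differentiating the balancing condition gives $b=-\int\dot\sigma_y\,d\mu$. We have $|\dot\sigma_y|\le C|u|$ everywhere. On $\Omega$, (3) gives
$$-\dot\sigma_y=d\sigma\big(u_0z+\bar u+\lambda^2K_{P\bar u/2}\big)+d\sigma\big(\lambda^2h_2(z)\bar u+\lambda^3V_{\bar u}^3(z)\big)+O(\lambda^4\rho^{-2}|u|).$$

Put $u'=(u_0,\bar u-\frac12\lambda^2P\bar u)$. By (5), the first term is $u'-(u'\cdot\sigma)\sigma+L\sigma$ for a skew matrix $L$. By balancing, its integral is $(1-\Gamma)u'+O(\lambda^4|u|)$.

The second term is uniformly $O(\lambda^2|u|)$ on $\Omega$, and $\|e(A)-e(I)\|_{L^1(\Omega)}=O(\lambda^2)$. So, with error $O(\lambda^4|u|)$, we may integrate it against $e(I)/8\pi^2$ over all of $S^4$. The $h_2$ part then vanishes by (R). By parity, the cubic part gives $\lambda^3Tu$ for a smooth off-diagonal tensor $T$. Thus
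$$b=(\tfrac45-D)u'+\lambda^3Tu+O(\lambda^4|u|).$$
Lemma 5 also gives $b=4\Gamma w+O(\lambda^2|w|)$. Hence $|u|$ and $|w|$ are comparable, and $y$ is a local diffeomorphism.

The projection of $s_w$ onto the span of the components of $\sigma_y$ in $L^2(\mu)$ has squared norm $b^T\Gamma^{-1}b$. By Lemma 5 and Pythagoras' theorem,
$$\frac{\mathbf g(\eta_w,\eta_w)}{8\pi^2}=b^T\Gamma^{-1}b+O(\lambda^4|u|^2)=\frac{16}5\Big(|u'|^2-\tfrac{15}2D(u,u)+\tfrac52\lambda^3\langle Tu,u\rangle\Big)+O(\lambda^4|u|^2).$$
By Lemma 3, there is a smooth 1-form $\theta$ on $M$ such that
$$\frac{5\lambda^2}{128\pi^2}\,\mathbf g=d\lambda^2+g-\lambda^2P+2\lambda^3\,d\lambda\,\theta+\tfrac14\lambda^4\log\lambda\;B+O(\lambda^4).$$

It remains to see that $y$ is a global coordinate. The map $y\circ y_0^{-1}$ is a local diffeomorphism on a connected set $(0,\delta)\times M$, so its Jacobian has constant sign. Join it to the identity, linearly in $\lambda$ and along short geodesics in $M$. This homotopy changes $\lambda$ by a bounded factor. So the map has degree one over every point with $\lambda$ small, and each such point has exactly one preimage.

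Hence, for small $\lambda_0$, the map $y$ identifies the complement of a compact set with $(0,\lambda_0)\times M$. Finally, move $p$ by the flow of $\theta^\sharp$ for time $-\lambda^4/4$. This removes the term $2\lambda^3d\lambda\,\theta$ and changes the others by $O(\lambda^4)$. Theorem A is proved. ∎

**A check.** For the Fubini–Study metric, $P=g$ and $B=0$. Integrating the explicit densities in [GM, §5], whose scale we call $\tau$, gives
$$\tfrac5{128\pi^2}\,\mathbf g=\tau^{-2}\big((1+\tfrac23\tau^2)\,d\tau^2+(1-\tfrac43\tau^2)\,g+O(\tau^4)\big).$$
(The radial coefficient printed in the arXiv version of [GM] appears to lack a factor $(1-\tau^2)^{-2}$.) With $\lambda=\tau+\tau^3/6$ this becomes $\lambda^{-2}(d\lambda^2+(1-\lambda^2)g+O(\lambda^4))$, as Theorem A requires.

## 3. Proofs of Theorem B and Corollary C

Now $M$ is any closed, connected, oriented four-manifold. We show that each failure of Theorem B imposes infinitely many independent conditions on the conformal structure.

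### 3.1 Unique continuation and an algebraic lemma

Fix $r_*$ below the injectivity radius. The next proof is the Agmon–Nirenberg argument, used as in [DK, §4.3].

**Lemma 6.** *Let $A,A'$ be instantons and let $d_A^-\eta=0$. A germ at $x$ of a solution of $d_Av=\eta$ extends to a solution on the ball of radius $r_*$ about $x$. The same holds for a germ of an isomorphism of $SO(3)$-connections $(E,A)\to(E',A')$.*

*Proof.* In the first case, extend $v$ by solving the equation along radial geodesics, and put $b=\eta-d_Av$. In the second, extend the isomorphism by radial parallel transport, and put $b=A'-A$. In both cases $b(\partial_r)=0$ and $b=0$ near $x$. In a fixed trivialisation, $|d^-b|\le C|b|$ on compact subsets.

View $b$ as a path of 1-forms on $S^3$, with the metrics of the geodesic spheres. Then $\dot b=*db+\epsilon$, where $\|\epsilon\|\le C\|b\|$. Where $N=\|b\|^2$ is positive, put
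$$q=N^{-1}\int(b\wedge db),\qquad \psi=*db-qb.$$
Then $\psi\perp b$, and
$$(\log N)^{\textstyle\cdot}=2q+O(1),\qquad\dot q=2N^{-1}\langle\psi+\epsilon,\psi\rangle+O(|q|)\ge-C(1+|q|).$$
Suppose that $N(r_1)=0$ and $N>0$ on $(r_1,r_2]$, with $r_1>0$. The second relation bounds $q$ above on this interval. The first then bounds $\log N$ below there, a contradiction. So $b=0$. ∎

Taking $\eta=0$ shows that parallel germs continue along all paths. So on a simply connected manifold, a locally reducible instanton is reducible. In general, a locally reducible instanton has curvature of rank at most one everywhere.

Now let $A$ be locally irreducible. The germs in Lemma 6 are then unique. Indeed, two of them differ by a parallel section or by a parallel rotation, and a nontrivial parallel rotation has a parallel axis. The local extensions therefore patch together, which gives:

**(UC)** If $\eta$ is $d_A$-exact on some open set, it is $d_A$-exact on $M$. If $A'$ is isomorphic to $A$ as an $SO(3)$-connection on some open set, it is so on $M$.

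Moreover, $F_A$ has rank at least two on a dense open set, by the following argument from [FU]. Otherwise there is an open set on which either $F_A=0$, or $F_A=\omega\otimes v$ with $\omega\ne0$ and $|v|=1$. In the second case the Bianchi identity gives $\omega\wedge d_Av=0$, so $d_Av=0$. Both cases contradict local irreducibility. It follows also that $\mathcal M^*$ is open in $\mathcal M$.

The next lemma is familiar from work on the Wu–Yang ambiguity; compare [R].

**Lemma 7.** *If $F\in\Lambda^+\otimes E$ has rank three and $b\in\Lambda^1\otimes E$ satisfies $[b\wedge F]=0$, then $b=0$.*

*Proof.* Use a singular value decomposition $F=\sum\nu_i\,\omega_i\otimes e_i$, with $\nu_i\neq0$ and $|\omega_i|^2=2$. The maps $J_i=*(\omega_i\wedge\cdot)$ are anticommuting complex structures.

Write $b=\sum\nu_i(J_ic_i)\otimes e_i$. The equation becomes $J_jJ_ic_i=J_iJ_jc_j$. Thus $c_i=-c_j$ for all $i\ne j$, and so every $c_i$ vanishes. ∎

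### 3.2 Bad configurations

Fix a coordinate ball $U$ from a countable basis of $M$, and fix the bundles, for which there are countably many choices. A *bad configuration* is a smooth conformal class together with smooth data of one of three types.

- **(I)** An instanton $A$ whose curvature has rank exactly two on $U$.
- **(II)** A locally irreducible instanton $A$ whose curvature has rank three on $U$, and $\eta\in\ker d_A^-\setminus\operatorname{im}d_A$ with $(F_A\wedge d_A\eta)=0$ on $U$.
- **(III)** A locally irreducible instanton $A$ whose curvature has rank three on $U$, and an instanton $A'$ with $e(A')=e(A)$ on $U$ that is not isomorphic to $A$ as an $SO(3)$-connection.

By §3.1, a conformal class that occurs in no bad configuration satisfies Theorem B.

Fix a bad configuration and a metric in its conformal class. Nearby conformal classes correspond to small $m\in C^\infty(\operatorname{Hom}(\Lambda^+,\Lambda^-))$, whose graphs are their bundles of self-dual forms. Let $\xi$ denote the perturbation of the remaining data. Thus $\xi=a$, $(a,\zeta)$ or $(a,a')$, corresponding to $A+a$, $\eta+\zeta$ and $A'+a'$.

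Let $\Phi(m,\xi)=0$ be the system consisting of:

- the gauge conditions $d_A^*a=0$ and, when present, $d_A^*\zeta=0$ or $d_{A'}^*a'=0$;
- the equations $\omega^--m\omega^+=0$ for $\omega=F_{A+a}$ and, when present, for $\omega=d_{A+a}(\eta+\zeta)$ or $\omega=F_{A'+a'}$;
- a constraint on $U$, which is respectively
$$\det F^+_{A+a}=0,\qquad \big(F_{A+a}\wedge d_{A+a}(\eta+\zeta)\big)=0,\qquad e(A+a)=e(A'+a').$$

Take $m\in W^{3,2}$ and $\xi\in W^{4,2}$. Let the constraint take values in $L^2(U)$, and the other components in $W^{3,2}$. Then $\Phi$ is a smooth map of Hilbert spaces.

The operator $T=D_\xi\Phi(0,0)$ contains an elliptic system. So it has finite-dimensional kernel and closed range. Let
$$\mathcal S=\{m\in C^\infty: D_m\Phi(0,0)\,m\in\operatorname{im}T\}.$$

**Proposition 8.** *$\mathcal S$ has infinite codimension in $C^\infty(\operatorname{Hom}(\Lambda^+,\Lambda^-))$.*

*Proof for types (II) and (III).* Write $F=F_A$, and suppose that the codimension is finite. Then the $L^2$ closure of $\mathcal S$ has finite codimension in $L^2$.

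Let $m_0$ be smooth and compactly supported in $U$, and let $\varphi$ be a coordinate function on $U$. The sequence $\cos(n\varphi)m_0$ tends weakly to zero. So there are $m_n\in\mathcal S$ with $\|m_n-\cos(n\varphi)m_0\|_2\to0$.

Choose $\xi_n$, orthogonal to $\ker T$ in $L^2$, with $D\Phi(m_n,\xi_n)=0$. By the elliptic estimate, $\xi_n$ is bounded in $W^{1,2}$. Pass to a subsequence that converges in $L^2$. Then $\cos(n\varphi)\xi_n$ tends weakly to zero on $U$.

After passing to a further subsequence, $2\cos(n\varphi)\,d_Aa_n$ has a weak limit $f$ in $L^2(U)$. Since $d_A^-a_n=m_nF$, we have $f^-=m_0F$. Also $d\varphi\wedge f=0$, because
$$\cos(n\varphi)\,d\varphi\wedge d_Aa_n=\tfrac1n\Big(d_A\big(\sin(n\varphi)\,d_Aa_n\big)-\sin(n\varphi)[F\wedge a_n]\Big)$$
tends to zero as a distribution.

The 2-forms annihilated by $d\varphi\wedge$ form the graph of an isometry $O:\Lambda^-\to\Lambda^+$. Hence
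$$f^+=SF,\qquad S=Om_0.$$
As $m_0$ varies, $S$ ranges over all compactly supported sections of $\operatorname{End}\Lambda^+$ over $U$.

*Type (II).* Put $\dot F=d_A\eta$. The linearised equations include
$$d_A^-\zeta_n+[a_n\wedge\eta]^-=m_n\dot F$$
and, on $U$,
$$(d_Aa_n\wedge\dot F)+\big(F\wedge(d_A\zeta_n+[a_n\wedge\eta])\big)=0.$$
The argument above shows that $2\cos(n\varphi)\,d_A^+\zeta_n$ tends weakly to $S\dot F$.

Multiply the second equation by $2\cos(n\varphi)$ and pass to the limit. This gives $(SF,\dot F)+(F,S\dot F)=0$ for every $S$. Therefore
$$F\dot F^T+\dot FF^T=0\quad\text{on }U.$$
Since $F$ is invertible, $F^{-1}\dot F$ is skew. So $\dot F=[F,v]=d_Ad_Av$ for a section $v$ over $U$.

The form $b=\eta-d_Av$ then satisfies $d_Ab=0$, and hence $[F\wedge b]=0$. Lemma 7 gives $b=0$ on $U$. By (UC), $\eta\in\operatorname{im}d_A$, a contradiction.

*Type (III).* Write $F'=F_{A'}$. The same limit gives $(SF,F)=(SF',F')$ for every $S$. So $FF^T=F'F'^T$ on $U$, and $F^{-1}F':E'\to E$ is an isometry.

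One of $\pm F^{-1}F'$ preserves orientation. Use it to identify the two bundles over $U$, so that $F'=\pm F$. The two Bianchi identities give $[(A'-A)\wedge F]=0$. By Lemma 7, $A'=A$ on $U$, and (UC) gives a contradiction.

*Proof for type (I).* Choose an orthonormal frame of $E$ over $U$ in which $F=F_1e_1+F_2e_2$. Write $d_Ae_3=\beta_1e_1+\beta_2e_2$. Since $[F,e_3]\ne0$, there is a smaller ball $U'$ on which $d_Ae_3$ has no zeros. Differentiating $(F,e_3)=0$ gives
$$F_1\wedge\beta_1+F_2\wedge\beta_2=0.\tag{14}$$
Every nonzero combination of $F_1$ and $F_2$ is a nondegenerate 2-form. So (14) forces $\beta_1$ and $\beta_2$ to be independent on $U'$.

The decomposable form $\gamma=\beta_1\wedge\beta_2$ therefore has $\gamma^+\ne0$. Wedging (14) with each $\beta_i$ shows that $\gamma^+$ is orthogonal to $F_1$ and $F_2$.

Given a 1-form $\alpha$ compactly supported in $U'$, define a function $t$ by $(t\gamma^+-d\alpha)\wedge\gamma=0$. Then
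$$t\gamma^+-d\alpha=a_1\wedge\beta_1+a_2\wedge\beta_2$$
for smooth compactly supported 1-forms $a_1,a_2$. The form $a=a_1e_1+a_2e_2+\alpha e_3$ satisfies $(d_Aa,e_3)=t\gamma^+$.

Thus $d_A^-a$ has no $e_3$ component, and so it equals $mF$ for a smooth compactly supported $m$. Write $\delta(a)$ for the variation of $\det F^+$ on $U$ in the direction $a$. It is $t$ times a function with no zeros in $U'$.

Choose infinitely many $\alpha_j$, supported in disjoint balls, with $d\alpha_j\wedge\gamma\not\equiv0$. We obtain pairs $(m_j,a^j)$ for which the functions $\delta(a^j)$ are linearly independent.

If a finite sum $\sum c_jm_j$ lies in $\mathcal S$, then $\sum c_j\delta(a^j)\in\delta(\ker d_A^-)$. This last space is finite-dimensional, because $\delta$ kills $\operatorname{im}d_A$. So the $m_j$ span an infinite-dimensional space modulo $\mathcal S$. ∎

### 3.3 Proof of Theorem B

By Proposition 8, there is a finite-dimensional space $V$ of smooth sections with $V\cap\mathcal S=0$ and $\dim V>\dim\ker T$. Let $\pi$ be a bounded projection onto $\ker T$.

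When $m$ is restricted to $V$, the operator $D\Phi$ has closed range and kernel $0\oplus\ker T$. Hence
$$\|v\|+\|\xi\|\le C\big(\|D\Phi(v,\xi)\|+|\pi\xi|\big)\qquad(v\in V).$$
Since $\Phi$ is $C^1$, any two zeros $(m,\xi)$ and $(m',\xi')$ in a small product of closed balls $\mathcal B_1\times\mathcal B_2$ about the origin satisfy
$$\|\xi-\xi'\|\le C\big(\|m-m'\|+|\pi(\xi-\xi')|\big),\tag{15}$$
$$\|m-m'\|\le C|\pi(\xi-\xi')|\quad\text{if }m-m'\in V.\tag{16}$$

Let $\mathcal N\subset\mathcal B_1$ be the projection of this zero set. It is closed, by (15) and the finite dimensionality of $\ker T$. By (16), its intersection with any translate of $V$ is a Lipschitz image of a subset of $\ker T$. That intersection therefore has measure zero in the translate. So the smooth elements of $\mathcal N$ form a nowhere dense set in the $C^\infty$ topology.

Every bad configuration of the same type that is sufficiently close to the given one has its conformal class in $\mathcal N$. Indeed, the slice theorem arranges the gauge conditions on the connections. In type (II), the condition $d_A^*\zeta=0$ is arranged by adding a small term $d_{A+a}v$, which is possible because $d_A^*d_{A+a}$ is invertible. These changes preserve the other equations.

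The bad configurations form a separable metrisable space, so countably many such neighbourhoods cover them. Their conformal classes therefore form a meagre set. The space of metrics is the product of the space of conformal classes and the space of volume forms. Hence the corresponding set of metrics is also meagre. ∎

### 3.4 Proof of Corollary C

For generic $g$, the set $\mathcal M^*$ is a manifold with tangent spaces $\ker d_A^-/\operatorname{im}d_A$. This is the Freed–Uhlenbeck theorem; see [FU], [DK, §4.3] and, for general fundamental group, [KM, §2].

The curvature satisfies $(d_A+d_A^*)F_A=0$. By Aronszajn's theorem, a nonzero $F_A$ has only zeros of finite order, so its zero set has measure zero. Dominated convergence in (1) then shows that $\mathbf g$ is continuous. By Theorem B(2), it is positive definite.

Along a $C^1$ path of instantons, (1) says that the speed is $2\big\|\partial_t|F_{A_t}|\big\|_2$. Minkowski's inequality gives the usual Hellinger bound
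$$\operatorname{dist}_{\mathbf g}([A],[A'])\ge2\,\big\||F_A|-|F_{A'}|\big\|_2.$$
So along a Cauchy sequence, $|F_{A_n}|$ converges in $L^2$, and no energy concentrates at any point. By Uhlenbeck's compactness theorem [DK, §4.4], a subsequence converges in $\mathcal M$.

If the limit lies in $\mathcal M^*$, the whole sequence converges to it, since a continuous Riemannian metric induces the manifold topology. Otherwise the limit is locally reducible.

Finally, let $M$ be simply connected and the charge positive. If $b_2=0$, there are no reducible instantons. If $b^->0$, there are none for generic $g$ [DK, Corollary 4.3.15]. In both cases $\mathcal M^*=\mathcal M$, and $\mathbf g$ is complete. ∎

## References

[AHS] M. F. Atiyah, N. J. Hitchin, I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978), 425–461.

[BNT] M. Blau, K. S. Narain, G. Thompson, *Instantons, the information metric, and the AdS/CFT correspondence*, arXiv:hep-th/0108122.

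[D] S. K. Donaldson, *An application of gauge theory to four-dimensional topology*, J. Differential Geom. 18 (1983), 279–315.

[DK] S. K. Donaldson, P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[FG] C. Fefferman, C. R. Graham, *Conformal invariants*, Astérisque, hors série (1985), 95–116.

[FU] D. Freed, K. Uhlenbeck, *Instantons and Four-Manifolds*, 2nd ed., Springer, 1991.

[GH] C. R. Graham, K. Hirachi, *The ambient obstruction tensor and Q-curvature*, arXiv:math/0405068.

[GM] D. Groisser, M. K. Murray, *Instantons and the information metric*, Ann. Global Anal. Geom. 15 (1997); arXiv:dg-ga/9611008.

[GP] D. Groisser, T. H. Parker, *Sharp decay estimates for Yang–Mills fields*, Comm. Anal. Geom. 5 (1997).

[H] N. J. Hitchin, *The geometry and topology of moduli spaces*, in Lecture Notes in Math. 1451, Springer, 1990.

[KM] P. B. Kronheimer, T. S. Mrowka, *Embedded surfaces and the structure of Donaldson's polynomial invariants*, J. Differential Geom. 41 (1995).

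[R] R. Roskies, *Uniqueness of Yang–Mills potentials*, Phys. Rev. D 15 (1977).

[We] K. Wehrheim, *Uhlenbeck Compactness*, European Mathematical Society, 2004.
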